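\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[An energy proof of mode stability]{An energy proof of mode stability for
self-similar Yang-Mills blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Costin, Donninger, Glogi\'c, and Huang
that Bizo\'n's self-similar solution of the Yang-Mills equation in $1+5$
dimensions is mode stable. To each unstable mode we attach an explicit quadratic
expression which is monotone in the radial variable and vanishes both at the
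center and on the lightcone. This forces the mode to be the one generated by time
translation. The proof uses only one-variable calculus and can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Many energy-supercritical wave equations have self-similar solutions that start
from smooth data and break down in finite time. Such a solution describes the
blowup of other solutions only if it is stable, and the central step in proving
stability is to show that the linearized equation has no growing modes apart from
those caused by symmetries. The resulting spectral problem is not self-adjoint.
The established way of solving it is to estimate the Taylor coefficients of a
hypothetical mode, uniformly in the complex spectral parameter.

In this paper we show that for the Yang-Mills equation in five space dimensions
the problem is settled by a single energy identity, in which the imaginary part of
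the spectral parameter does not appear.

\subsection{The Yang-Mills model}
Under the equivariant ansatz of \cite{B02}, the Yang-Mills equations on $\R^{1,5}$
with gauge group $\mathrm{SO}(5)$ reduce to
\begin{equation}
\label{eq:YM}
\psi_{tt}-\psi_{rr}-\frac{2}{r}\psi_r+\frac{3\psi(\psi+1)(\psi+2)}{r^2}=0
\end{equation}
for a real function $\psi=\psi(t,r)$. Self-similar solutions of Eq.~\eqref{eq:YM}
were constructed in \cite{CST98}, and Bizo\'n \cite{B02} discovered the
closed-form solution
\[ \psi_0(t,r)=f_0(\tfrac{r}{1-t}),\qquad f_0(\rho)=-\frac{8\rho^2}{5+3\rho^2}. \]
Simulations \cite{BT01,BC05} indicate that $\psi_0$ governs generic blowup.
Donninger \cite{Don14} proved that $\psi_0$ is nonlinearly stable, provided that
it is mode stable in the sense we now recall.

\subsection{The mode stability problem}
In the variables $\tau=-\log(1-t)$ and $\rho=r/(1-t)$, the backward lightcone of
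the blowup point becomes $0\leq\rho\leq1$. Linearizing Eq.~\eqref{eq:YM} at
$\psi_0$ and looking for solutions of the form $e^{\lambda\tau}u(\rho)$, one finds
\begin{equation}
\label{eq:spec}
-(1-\rho^2)(u''+\tfrac{2}{\rho}u')+2\lambda\rho u'+\lambda(\lambda+1)u
+\frac{V(\rho)}{\rho^2}u=0,
\end{equation}
where
\[ V(\rho)=6\,\frac{25-90\rho^2+33\rho^4}{(5+3\rho^2)^2}. \]
An \emph{unstable mode} is a nonzero solution $u\in C^\infty[0,1]$ of
Eq.~\eqref{eq:spec} for some $\lambda\in\C$ with $\Re\lambda\geq0$. Varying the
blowup time produces the \emph{symmetry mode}
\[ u_1(\rho)=-\rho f_0'(\rho)=\frac{80\rho^2}{(5+3\rho^2)^2}, \]
which solves Eq.~\eqref{eq:spec} with $\lambda=1$.

\begin{definition}
We call $\psi_0$ \emph{mode stable} if every unstable mode has $\lambda=1$ and is
a constant multiple of $u_1$.
\end{definition}

\subsection{The main result}
Our purpose is to give a new proof of the following theorem, which is due to
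Costin, Donninger, Glogi\'c, and Huang \cite{CDGH16}.

\begin{thm}
\label{thm:main}
Bizo\'n's solution $\psi_0$ is mode stable.
\end{thm}

The proof in \cite{CDGH16} removes the symmetry mode by a supersymmetric
factorization and then studies a recurrence for Taylor coefficients, a point of
view that goes back to \cite{B05}. The ratios of consecutive coefficients are
compared with a numerically fitted quasi-solution, and the comparison rests on
Poincar\'e's theorem on difference equations, a Hurwitz stability test, the
Phragm\'en-Lindel\"of principle, and three polynomial inequalities of high degree.
This method superseded the longer argument of \cite{CDX16} for wave maps. It has
since been applied in higher dimensions \cite{CDG17,Glo22} and without symmetry
\cite{WKD25,DM26}. The survey \cite{Don24} describes it as the only known rigorous
method for such problems, and we are not aware of a proof of
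Theorem~\ref{thm:main} by other means.

Our proof, given in full in Sections~\ref{sec:removal} and~\ref{sec:absence},
needs no power series, Frobenius theory, complex analysis, or machine computation,
and it treats all $\lambda$ with $\Re\lambda\geq0$ at once. Apart from identities,
it requires only the elementary bounds of Lemma~\ref{lem:coeff}, which do not
involve $\lambda$. The appendix shows that the same computation gives an explicit
spectral gap and reproves the theorem of \cite{CDX16}. We make no claim about the
higher-dimensional problems.

Several ingredients are borrowed. The idea of annihilating the symmetry mode by a
first-order operator is taken from \cite{CDGH16}. Dividing a derivative by a
coefficient to obtain a new second-order equation is the device behind Laplace's
classical cascade method. The resulting gain of damping at a horizon is a form of
the red-shift effect \cite{DR08}, which was applied to quasinormal modes in
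\cite{War15}. Monotone quadratic expressions in a solution and its derivative are
familiar from the Sonin-P\'olya theorem \cite[\S7.31]{Sze75}. What we add is the
choice of the unknown \eqref{eq:k} and of the energy \eqref{eq:E}.

\section{Elimination of the symmetry mode}
\label{sec:removal}

\noindent
Let $u\in C^\infty[0,1]$ be a nonzero solution of Eq.~\eqref{eq:spec}. A prime
always stands for $d/d\rho$, and we write
\[ \mu=\lambda-1,\qquad D=(1-\rho^2)\frac{d}{d\rho}. \]

\subsection{A normal form}
The function $v=\rho u$ satisfies
\[ (1-\rho^2)v''-2\lambda\rho v'-\lambda\mu v=\frac{V}{\rho^2}v. \]
We set $w=(1+\rho)^\mu v$, so that $w\in C^\infty[0,1]$ and
\[ (1+\rho)^\mu v'=w'-\frac{\mu w}{1+\rho},\qquad
(1+\rho)^\mu v''=w''-\frac{2\mu w'}{1+\rho}+\frac{\lambda\mu w}{(1+\rho)^2}. \]
Upon substitution the terms containing $\lambda\mu w$ cancel, and we are left with
$((1-\rho^2)w')'-2\mu w'=\rho^{-2}Vw$, that is,
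\begin{equation}
\label{eq:w0}
D^2w-2\mu Dw=\frac{(1-\rho^2)V}{\rho^2}\,w.
\end{equation}
In particular, $w_1=\rho u_1$ solves Eq.~\eqref{eq:w0} with $\mu=0$. On $(0,1)$
we define
\begin{equation}
\label{eq:coeff}
b=\frac{w_1'}{w_1}=\frac{3(5-\rho^2)}{\rho(5+3\rho^2)},\qquad
\beta=(1-\rho^2)b,\qquad g=-\frac{D\beta}{\beta}.
\end{equation}
Since $Dw_1=\beta w_1$, we have $D^2w_1=\beta(\beta-g)w_1$. This identifies the
coefficient on the right of Eq.~\eqref{eq:w0}, which therefore reads
\begin{equation}
\label{eq:w}
D^2w-2\mu Dw=\beta(\beta-g)w.
\end{equation}

\subsection{The reduced problem}
Our new unknown is
\begin{equation}
\label{eq:k}
k=\frac{w'}{b}-w,\qquad\text{so that}\qquad Dw=\beta(k+w).
\end{equation}
The function $1/b$ is smooth on $[0,1]$ and vanishes at $0$. In particular,
$k\in C^\infty[0,1]$. Multiplying Eq.~\eqref{eq:spec} by $\rho^2$ and letting
$\rho\to0$ gives $V(0)u(0)=0$, so $u(0)=0$. Hence $w=O(\rho^2)$ and $k=O(\rho^2)$
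as $\rho\to0$.

Differentiating the second relation in \eqref{eq:k} gives
$D^2w=\beta\,[Dk+(\beta-g)(k+w)]$. We insert this into Eq.~\eqref{eq:w} and divide
by $\beta$ to obtain
\begin{equation}
\label{eq:first}
Dk+(\beta-g)k=2\mu(k+w).
\end{equation}
Now we apply $D-\beta$ to Eq.~\eqref{eq:first}. By \eqref{eq:k}, the right-hand
side becomes $2\mu Dk$. Since $D\beta=-g\beta$, the left-hand side becomes
$D^2k-gDk-(\beta^2+Dg)k$. Thus,
\begin{equation}
\label{eq:red}
D^2k=(g+2\mu)Dk+(\beta^2+Dg)k.
\end{equation}
Finally, suppose that $k$ vanishes identically. Then Eq.~\eqref{eq:first} gives
$\mu=0$, because $w\neq0$, and \eqref{eq:k} gives $(w/w_1)'=0$. We have shown the
following.

\begin{prop}
\label{prop:red}
Let $u\in C^\infty[0,1]$ be a nonzero solution of Eq.~\eqref{eq:spec}. Then $k$
belongs to $C^\infty[0,1]$, satisfies $k(0)=k'(0)=0$, and solves
Eq.~\eqref{eq:red} on $(0,1)$. If $k\equiv0$, then $\lambda=1$ and $u$ is a
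multiple of $u_1$.
\end{prop}

\section{Absence of unstable modes for the reduced problem}
\label{sec:absence}

\noindent
By Proposition~\ref{prop:red}, Theorem~\ref{thm:main} is a consequence of the
next statement.

\begin{thm}
\label{thm:red}
Let $\Re\lambda\geq0$ and $\mu=\lambda-1$. If $k\in C^\infty[0,1]$ solves
Eq.~\eqref{eq:red} on $(0,1)$ and $k(0)=k'(0)=0$, then $k\equiv0$.
\end{thm}

The proof uses two inequalities for the coefficients.

\begin{lem}
\label{lem:coeff}
On $(0,1)$ we have $g\geq2$ and $|g'|<gb$.
\end{lem}

\begin{proof}
Logarithmic differentiation of $\beta$ in \eqref{eq:coeff} yields
\begin{equation}
\label{eq:g}
g=\rho+\frac1\rho+(1-\rho^2)h,
\end{equation}
where
\[ h=\frac{2\rho}{5-\rho^2}+\frac{6\rho}{5+3\rho^2}
=\frac{40\rho}{25+10\rho^2-3\rho^4},\qquad
h'=40\,\frac{25-10\rho^2+9\rho^4}{(25+10\rho^2-3\rho^4)^2}. \]
On $[0,1]$ we have $0<25-10\rho^2+9\rho^4\leq25\leq25+10\rho^2-3\rho^4$. Hence
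$0<h'\leq\frac85$ and $0\leq h\leq h(1)=\frac54$. It follows that
$g\geq\rho+\rho^{-1}\geq2$. Moreover, in
\[ g'=-(\rho^{-2}-1)+[(1-\rho^2)h'-2\rho h] \]
the square bracket lies between $-\frac52$ and $\frac85$. Since
$b\geq\frac{3}{2\rho}$ by \eqref{eq:coeff}, we conclude that
\begin{equation}
\label{eq:bounds}
|g'|\leq\frac{1}{\rho^2}+\frac32
<\Big(\rho+\frac1\rho\Big)\frac{3}{2\rho}\leq gb,
\end{equation}
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Consider the energy
\begin{equation}
\label{eq:E}
E=|Dk|^2-\beta^2|k|^2.
\end{equation}
We differentiate, using Eq.~\eqref{eq:red} and $D\beta=-g\beta$. The two terms
containing $\beta^2\Re(\bar kDk)$ cancel, and we get
\begin{equation}
\label{eq:id}
DE+2E=2(g-1+2\Re\lambda)|Dk|^2+2(g-1)\beta^2|k|^2+2(Dg)\Re(\bar kDk).
\end{equation}
Here $\Re\lambda\geq0$, and $2(g-1)\geq g$ by Lemma~\ref{lem:coeff}. Furthermore,
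$|Dg|=\beta|g'|/b$ and $2\beta|k||Dk|\leq|Dk|^2+\beta^2|k|^2$. Therefore,
\begin{equation}
\label{eq:mono}
DE+2E\geq\Big(g-\frac{|g'|}{b}\Big)\big(|Dk|^2+\beta^2|k|^2\big),
\end{equation}
and the first factor on the right is strictly positive on $(0,1)$, again by
Lemma~\ref{lem:coeff}. Now set
\[ F=\frac{1+\rho}{1-\rho}\,E=(1+\rho)^3(1-\rho)\big(|k'|^2-b^2|k|^2\big). \]
Then $DF=\frac{1+\rho}{1-\rho}(DE+2E)\geq0$, so $F$ is nondecreasing on $(0,1)$.
As $\rho\to0$ we have $F\to0$, because $k'$ and $bk$ are $O(\rho)$. As $\rho\to1$
we also have $F\to0$, because $k'$ and $bk$ stay bounded. Hence $F\equiv0$. The
left-hand side of \eqref{eq:mono} thus vanishes identically, and so does $k$.
\end{proof}

\section{Appendix}

\noindent
Nothing in this section is needed for the proof of Theorem~\ref{thm:main}.

\subsection{Why the reduction works}
Up to an explicit factor, the supersymmetric unknown of \cite{CDGH16} is
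$P=(D-\beta)w$. With $M=2\mu w-P$, Eq.~\eqref{eq:w} becomes the system
\[ DM=\beta P,\qquad DP=2\mu P+\beta M. \]
Its basic identity $D(|P|^2-|M|^2)=4\Re\mu\,|P|^2$ has a useful sign only for
$\Re\lambda\geq1$, which is essentially the range accessible to self-adjoint
theory. However, for a smooth mode $P$ vanishes on the lightcone, and
$k=P/\beta$ is still smooth there. Passing to $k$ replaces the coefficient $2\mu$
by $g+2\mu$, and the bound $g\geq2$ makes up exactly for the passage from
$\Re\lambda\geq1$ to $\Re\lambda\geq0$. The price is the term $Dg$ in
Eq.~\eqref{eq:red}, which the second bound in Lemma~\ref{lem:coeff} controls.

\subsection{An explicit spectral gap}
Eq.~\eqref{eq:spec} has no nonzero solution in $C^\infty[0,1]$ for
$-\frac16\leq\Re\lambda<0$ either. Indeed, let $a=\Re\lambda$ lie in this range.
Subtracting $2aE$ from Eq.~\eqref{eq:id} and estimating the last term as before,
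we find
\[ DE+2(1-a)E\geq\Big(2(g-1+a)-\frac{|g'|}{b}\Big)\big(|Dk|^2+\beta^2|k|^2\big). \]
The bounds in the proof of Lemma~\ref{lem:coeff} give
\[ 2(g-1+a)b-|g'|\geq\frac3\rho\Big(\rho+\frac1\rho-\frac76\Big)
-\frac1{\rho^2}-\frac32=\frac{(1-\rho)(4-3\rho)}{2\rho^2}>0 \]
on $(0,1)$. Thus $(\frac{1+\rho}{1-\rho})^{1-a}E$ is nondecreasing. It tends to
zero at both endpoints because $a>-1$. Hence $k\equiv0$, and
Proposition~\ref{prop:red} would give $\lambda=1$, a contradiction.

\subsection{Wave maps}
For the corotational wave map $2\arctan(\frac{r}{1-t})$ from $\R^{1,3}$ to the
three-sphere, the mode equation is Eq.~\eqref{eq:spec} with potential and symmetry
mode
\[ V(\rho)=2\,\frac{1-6\rho^2+\rho^4}{(1+\rho^2)^2},\qquad
u_1(\rho)=\frac{\rho}{1+\rho^2}, \]
see \cite{Don24}. Here $V(0)\neq0$ and $b=2/(\rho(1+\rho^2))$, so
Section~\ref{sec:removal} applies without further change. Eq.~\eqref{eq:g} now
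holds with $h=2\rho/(1+\rho^2)$, which satisfies $0\leq h\leq1$ and
$0\leq h'\leq2$. Consequently, $g\geq\rho+\rho^{-1}\geq2$ and
\[ |g'|\leq\frac1{\rho^2}+1<\frac{2}{\rho^2}=\Big(\rho+\frac1\rho\Big)b\leq gb \]
on $(0,1)$. So Lemma~\ref{lem:coeff} holds in this case as well, and the proof of
Theorem~\ref{thm:red} yields the mode stability theorem of Costin, Donninger, and
Xia \cite{CDX16}.

\end{document}
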